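\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
INVERSE ANTICIPATING CHAOS SYNCHRONIZATION\\
WITH UNLIMITED ANTICIPATION TIME\\[2ex]
ABSTRACT
\end{center}
We prove that one driven system is enough to synchronize exactly with the inverse future state of a chaotic driver, $y(t)=-x(t+T)$, however long the anticipation time $T$. The driver may be any analytic system, with or without delay, that has a compact convex trapping region. The driven system is corrected periodically by a linear combination of finitely many samples of the error signal, and it converges from every state of that region at any prescribed exponential rate. The result covers the Ikeda model and external cavity lasers. We show that the time dependence of the coupling is essential: a time-invariant network of $N$ Ikeda elements that works over a range of gains has $T=O(N)$. We also show that three switched response systems, with moderate gains, replace a cascade of any length and lock in finite time.\\
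PACS number(s): 05.45.Xt, 02.30.Ks, 42.55.Px, 42.65.Sf\\

A chaotic system can synchronize with the present state of its driver [1], and, as Voss found, also with a future state [2]. Shahverdiev, Sivaprakasam and Shore [3] introduced the inverse form of this effect. Writing $x_\tau=x(t-\tau)$, they showed that for $\alpha>0$ the pair
\begin{equation}
\frac{dx}{dt}=-\alpha x+f(x_\tau),\qquad \frac{dy}{dt}=-\alpha y-f(x) \label{old}
\end{equation}
approaches $y(t)=-x(t+\tau)$; see also [4]. The main limitation of such schemes is the anticipation time $T$. In (\ref{old}) it equals the driver's own delay. Coupling design [5] and multiple delays [6] extend the range of a single response system by a finite amount. Long times are reached with cascades: $N$ responses give $T=N\tau$ in [3], and general drivers are handled by the chains of [7--10]. For a driver with Lipschitz constant $L_f$, the global theorems require $N>L_fT$ copies for ordinary differential equations [9], and $N>(L_f+\varepsilon)^2T$ copies in the recent treatment of delay systems [10]. Predictors that evaluate the driver's flow over the whole horizon [11] presuppose a solver faster than the driver. Arbitrary anticipation times subject to a delay-independent Krasovskii--Lyapunov condition are reported in [12], which we know only from its abstract; no such condition is imposed here.

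In this letter we reduce the number of copies from order $T$ to one (Result A). This copy runs at the speed of the driver. We then prove that time-invariant networks cannot do the same (Result B), and give a three-unit alternative for the drivers in (\ref{old}) that needs neither analyticity nor large gains (Result C).

Several ingredients are borrowed. The closest synchronization scheme is that of Ambika and Amritkar [13], who use the error only at periodic reset times. Alternating free evolution with correction is the act-and-wait principle [14]. For linear plants it is known that periodic controllers tolerate arbitrarily large uncertain delays, while time-invariant ones do not [15]. Extrapolation of analytic functions is classical [16,17], and the analyticity of solutions of analytic delay equations that are bounded for all past times goes back to Nussbaum [18]. The difficulty here is that the error of a corrected delay system is \emph{not} analytic, and that chaos amplifies it exponentially while one waits for it to become smoother. Our key estimate shows that its non-analytic part decays faster than any exponential, so that waiting wins.

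We take the driver system
\begin{equation}
\frac{dx}{dt}=F(x,x_\tau), \label{driver}
\end{equation}
where $x$ is a real vector and $\tau>0$. Systems without delay are included by letting $F$ ignore its second argument. We assume that there is a compact convex set $K$ such that $F$ is real analytic near $K\times K$, and every solution with a continuous history in $K$ stays in $K$. The driven system is the mirror image of the driver,
\begin{equation}
\frac{dy}{dt}=-F(-y,-y_\tau), \label{driven}
\end{equation}
and the error signal available at time $t$ is $\Delta(t)=x(t)+y(t-T)$. The driven system runs freely except at the times $t_k=kW$, $k\ge1$. At these times its state, that is, the content of its delay loop, is corrected:
\begin{equation}
y(t_k+\theta)\ \to\ \Pi\big[y(t_k+\theta)-\Xi_k(\theta)\big],\qquad
\Xi_k(\theta)=\sum_{l=0}^{m}c_l(\theta)\,\Delta(t_k-h_l), \label{rule}
\end{equation}
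for $-\tau\le\theta\le0$. Here the $h_l\ge0$ are fixed delays, the $c_l$ are fixed continuous scalar gains, and $\Pi$ is a limiter that returns the nearest point of $-K$. The rule is causal. It changes what is fed back after $t_k$, and not the output already emitted.

\medskip\noindent
\textit{Result A. For every $T>0$ and $\mu>0$ there are $W$, $m$, $h_l$, $c_l$ and a constant $C$ such that, for all continuous histories of $x$ in $K$ and of $y$ in $-K$,}
\begin{equation}
|y(t)+x(t+T)|\le C\,(E_0e^{-\mu t}+\sigma),\qquad t\ge0. \label{main}
\end{equation}
\textit{Here $E_0=\max_{-\tau\le\theta\le0}|y(\theta)+x(\theta+T)|$, and $\sigma$ bounds any noise added to the samples of $\Delta$. Without noise, the manifold $x=-y_T$ is therefore invariant, exponentially stable, and attracts all these initial states.}
\medskip

We obtain this result in three steps.

\textit{Step 1: smoothing.} Let $Q$ be a compact set of real vectors and $Q_r$ its closed complex $r$-neighbourhood. Let $H$ be holomorphic near $Q_r\times Q_r$, and suppose that on this set
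\[
|H|\le M,\qquad |H(u,v)-H(u',v')|\le L\max(|u-u'|,|v-v'|).
\]
Put
\begin{equation}
\rho=\min\Big(\frac{r}{3M},\frac1{2L}\Big),\qquad
\epsilon_j=\frac{M\rho}{2^j\sqrt{j!}}, \label{eps}
\end{equation}
and let $U_j$ be the half-strip $\mathrm{Re}\,z>j\tau$, $|\mathrm{Im}\,z|<\rho$. Let $w:[-\tau,\infty)\to Q$ be continuous and solve $dw/dt=H(w,w_\tau)$ for $t>0$. We claim that for every integer $j\ge0$ there is a function $A_j$, holomorphic in $U_j$, with
\begin{equation}
|w(t)-A_j(t)|\le\epsilon_j\quad(t>j\tau),\qquad |A_j'(z)|\le2M\quad(z\in U_j). \label{smooth}
\end{equation}
Integration in the imaginary direction shows that (\ref{smooth}) implies
\begin{equation}
|A_j(z)-w(\mathrm{Re}\,z)|\le\epsilon_j+2M\rho\le r, \label{range}
\end{equation}
so that $A_j$ takes its values in $Q_r$.

To prove the claim, let $\varphi_\delta(z)=(2\pi\delta^2)^{-1/2}e^{-z^2/2\delta^2}$. If a function $R$ on the real line has Lipschitz constant $c$, the convolution $\varphi_\delta*R$ is entire, and
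\begin{equation}
|R(t)-(\varphi_\delta*R)(t)|\le c\delta,\qquad
|(\varphi_\delta*R)'(z)|\le c\,e^{(\mathrm{Im}\,z)^2/2\delta^2}. \label{gauss}
\end{equation}
The first bound follows from $\int|t|\varphi_\delta(t)\,dt\le\delta$. The second follows from $(\varphi_\delta*R)'=\varphi_\delta*R'$ and $|\varphi_\delta(z)|=\varphi_\delta(\mathrm{Re}\,z)\,e^{(\mathrm{Im}\,z)^2/2\delta^2}$.

For $j=0$ take $R(t)=w(\max(t,0))$, which has Lipschitz constant $M$, and set $A_0=\varphi_\rho*R$. Then (\ref{gauss}) gives (\ref{smooth}), because $e^{1/2}<2$.

Suppose that $A_j$ has been found. By (\ref{range}), the function $H(A_j(z),A_j(z-\tau))$ is holomorphic and bounded by $M$ in $U_{j+1}$. Let $V$ be a primitive of it. For $t>(j+1)\tau$ the difference $R=w-V$ satisfies $|R'|\le L\epsilon_j$. Extend $R$ continuously to the whole line by a constant, and set
\[
A_{j+1}=V+\varphi_\delta*R,\qquad \delta=\rho/\sqrt{j+1}.
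\]
From (\ref{gauss}) and $L\rho\le1/2$ we get
\[
|w-A_{j+1}|\le L\epsilon_j\delta\le\epsilon_{j+1},
\]
\[
|A_{j+1}'|\le M+L\epsilon_je^{(j+1)/2}\le M+M(e^{1/2}/2)^{j+1}\le2M.
\]
This proves (\ref{smooth}).

\textit{Step 2: extrapolation.} Put $S=\max(T,\tau)$ and $\eta=\frac13e^{-\pi S/2\rho}$. The map
\[
\zeta(v)=-\frac{2\rho}{\pi}\ln(1-v),\qquad\text{with inverse}\quad v(z)=1-e^{-\pi z/2\rho},
\]
sends the unit disc into the half-strip $\mathrm{Re}\,z>-\rho$, $|\mathrm{Im}\,z|<\rho$. It sends $[0,1-3\eta]$ onto $[0,S]$. For $m\ge1$ take the nodes $v_l=-l\eta/m$, $l=0,\dots,m$. Let $p_l$ be their Lagrange polynomials, and let $z_l=\zeta(v_l)\in(-\rho,0]$.

If $b$ is holomorphic in this half-strip and $|b|\le2$, Hermite's remainder formula [16] reads
\[
b(\zeta(v))-\sum_lp_l(v)b(z_l)=\frac1{2\pi i}\oint\frac{b(\zeta(u))}{u-v}\prod_l\frac{v-v_l}{u-v_l}\,du .
\]
Take $0\le v\le1-3\eta$ and let the contour tend to the unit circle. In the limit $|u-v|\ge3\eta$ and $|u-v_l|\ge1-\eta$, while $|v-v_l|\le1-2\eta$. Since $(1-2\eta)/(1-\eta)\le e^{-\eta}$, we obtain
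\begin{equation}
\Big|b(z)-\sum_lp_l(v(z))\,b(z_l)\Big|\le\eta^{-1}e^{-\eta m},\qquad 0\le z\le S. \label{extra}
\end{equation}
For the same $z$, the bound $|v-v_l|\le1$ gives
\begin{equation}
\sum_l|p_l(v(z))|\le\sum_l\frac{(m/\eta)^m}{l!\,(m-l)!}=\frac{(2m/\eta)^m}{m!}\le(6/\eta)^m. \label{leb}
\end{equation}

\textit{Step 3: error dynamics.} Consider one period, and move the origin of time to its start $t_k$, where $t_0=0$. Let $X(t)=x(t+T)$. Let $-Y(t)$, $t\ge-\tau$, be the solution of (\ref{driven}) that starts from the state at $t_k$, after any correction, and is never corrected again. Both $X$ and $Y$ solve (\ref{driver}) in $K$. Their difference $D=X-Y$ obeys, without approximation,
\[
\frac{dD}{dt}=J_1D+J_2D_\tau,\qquad
J_{1,2}=\int_0^1\partial_{1,2}F\big(sX+(1-s)Y,\ sX_\tau+(1-s)Y_\tau\big)\,ds .
\]
Let $\Lambda$ be an upper bound for $\|\partial_1F\|+\|\partial_2F\|$ on $K\times K$, and let $E_k$ be the maximum of $|D|$ on $[-\tau,0]$. By Gronwall's inequality,
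\begin{equation}
|D(t)|\le E_ke^{\Lambda t},\qquad t\ge0. \label{gron}
\end{equation}
If $E_k=0$, then $D\equiv0$ and the estimate (\ref{kappa}) below is trivial. Otherwise the normalized error $\psi=e^{-\Lambda(t+\tau)}D/E_k$ satisfies $|\psi|\le1$ for $t\ge-\tau$, and
\[
\frac{d\psi}{dt}=(J_1-\Lambda)\psi+e^{-\Lambda\tau}J_2\psi_\tau .
\]
Thus $w=(X,Y,\psi)$ solves an autonomous delay equation and stays in the compact convex set $Q=K\times K\times\{|\psi|\le1\}$. The function $F$ extends holomorphically to a convex complex neighbourhood of $K\times K$. Hence Step 1 applies to $w$, with constants $r\le1$, $M$ and $L$ that do not depend on the solutions or on $E_k$. These constants fix $\rho$ and $\eta$.

For integers $j,m\ge1$ we now choose
\begin{equation}
W=j\tau+\rho+S,\qquad h_l=S-T-z_l,\qquad
c_l(\theta)=e^{\Lambda(S+\theta-z_l)}\,p_l\big(v(S+\theta)\big). \label{design}
\end{equation}
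Then $h_l\ge0$. The samples used at the end of the period are $\Delta(W-h_l)=D(W-S+z_l)$, since the times $W-S+z_l$ lie in $(0,W)$.

Let $b(z)$ be the $\psi$-component of $A_j(W-S+z)$. It is holomorphic in the half-strip of Step 2, and $|b|\le2$ by (\ref{range}). For real $z>-\rho$ it differs from $\psi(W-S+z)$ by at most $\epsilon_j$. We apply (\ref{extra}) and (\ref{leb}) at $z=S+\theta$ and return from $\psi$ to $D$. This gives, for $-\tau\le\theta\le0$,
\begin{equation}
|D(W+\theta)-\Xi_{k+1}(\theta)|\le\kappa E_k,\qquad
\kappa=e^{\Lambda(W+\tau)}\Big[\eta^{-1}e^{-\eta m}+2(6/\eta)^m\epsilon_j\Big]. \label{kappa}
\end{equation}
Take $m=\lceil(\Lambda+2\mu)W/\eta\rceil$ and let $j\to\infty$. Both $W$ and $m$ grow linearly in $j$, so by (\ref{eps})
\[
\kappa e^{\mu W}\le\eta^{-1}e^{\Lambda\tau-\mu W}+\frac{e^{O(j)}}{\sqrt{j!}}\ \longrightarrow\ 0 .
\]
We fix $j$ so that $\kappa\le e^{-\mu W}$.

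The corrected state is continuous and lies in $-K$. The limiter cannot increase the distance to the point $-X(W+\theta)$ of the convex set $-K$. With noise included, we therefore have
\[
E_{k+1}\le e^{-\mu W}E_k+\Gamma\sigma,\qquad \Gamma=\max_\theta\sum_l|c_l(\theta)| .
\]
Hence $E_k\le E_0e^{-\mu t_k}+\Gamma\sigma/(1-e^{-\mu W})$. Using (\ref{gron}) within each period we obtain (\ref{main}), and Result A is proved.

Note that it is the error, and not the driver signal, that is extrapolated. The inaccuracy in (\ref{kappa}) is then proportional to $E_k$, which is why finitely many samples per period give exact synchronization.

Our first example is the Ikeda model,
\begin{equation}
\frac{dx}{dt}=-\alpha x-\beta\sin x_\tau,\qquad\alpha>0,\quad 0<\beta\le\beta_2 . \label{ikeda}
\end{equation}
Every interval $[-R,R]$ with $R\ge\beta_2/\alpha$ is trapping. Choose such an $R$ that also bounds the initial histories, and take $K=[-3R,3R]$. Without noise we have $|x|\le R$ and $E_k\le2R$, so by (\ref{kappa}) the limiter never acts. Setting $\Xi_k=0$ outside $[-\tau,0]$, the driven system becomes
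\begin{equation}
\frac{dy}{dt}=-\alpha y-\beta\sin\Big[y_\tau-\sum_k\Xi_k(t-\tau-t_k)\Big]-\sum_k\Xi_k(0)\,\delta(t-t_k). \label{ikedaslave}
\end{equation}
This is an identical Ikeda system with a purely linear periodic coupling, consisting of a signal added to the feedback loop and one impulse per period. The constants $\Lambda,r,M,L$ can be chosen uniformly in $\beta\le\beta_2$, so one coupling serves all these gains.

A second delay time causes no difficulty. If the driver signal arrives after a transmission delay $\tau_2$, we apply Result A to $x_{\tau_2}$ with anticipation time $T+\tau_2$. The relation $T=\tau-\tau_2$ of [3] disappears, and with it the restriction $\tau_2<\tau$. Nor does the feedback of the driven system have to be weaker than its damping.

As a second example we take the external cavity laser model of [3],
\begin{equation}
\frac{dI}{dt}=(gn-\gamma)I+k_1I_\tau,\qquad \frac{dn}{dt}=a-\gamma_en-gnI . \label{laser}
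\end{equation}
Here $I$ is the intensity and $n$ the carrier density. All parameters are positive, and we assume that the feedback rate $k_1$ is smaller than the cavity loss $\gamma$. For $n_0\ge a/\gamma_e$ and $R\ge(a+\gamma n_0)/(\gamma-k_1)$, let
\[
K=\{I\ge0,\ \ 0\le n\le n_0,\ \ I+n\le R\}.
\]
If the delayed state is in $K$, the vector field does not point outwards on the faces $I=0$, $n=0$ and $n=n_0$. On the remaining face,
\[
\frac{d}{dt}(I+n)=a-\gamma_en-\gamma I+k_1I_\tau\le a+\gamma n_0-(\gamma-k_1)R\le0 .
\]
Applying this on successive delay intervals shows that $K$ is trapping. It can be chosen to contain any given bounded set of physical states. The optical phase can also be included. For the Lang--Kobayashi field equation
\[
\frac{d\mathcal E}{dt}=\tfrac12(1+i\alpha_H)(gn-\gamma)\mathcal E+k\mathcal E_\tau,\qquad I=|\mathcal E|^2,
\]
the set $\{0\le n\le n_0,\ |\mathcal E|^2+n\le R\}$ is convex, and the same estimate holds with $k_1=2|k|<\gamma$.

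By Result A, one slave laser $Y=-y$, with all its variables sampled and corrected, anticipates the master by any time $T$. Inversion about a steady state is then a linear operation on its output. The inversion cannot in general be left to the laser dynamics. Indeed, suppose that two lasers obey the carrier equation in (\ref{laser}) and that, after the time shift, $I_1+I_2=\bar I$ and $n_1+n_2=\bar n$ are constant. Adding the two carrier equations gives
\[
n_1I_1+(\bar n-n_1)(\bar I-I_1)=(2a-\gamma_e\bar n)/g .
\]
This confines the master to a fixed conic, whatever the feedback and injection rates. The sum rule for these rates in [3] is therefore not sufficient for inverse synchronization.

We turn now to cascades, and ask whether a better time-invariant arrangement could match (\ref{ikedaslave}). Let the driver (\ref{ikeda}) feed $N$ copies of its nonlinearity, connected by an arbitrary stable, causal, linear time-invariant network:
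\begin{equation}
v_l=-\beta\sin u_l\quad(l=1,\dots,N),\qquad u=G*v+B*x,\qquad y=G_0*v+B_0*x . \label{net}
\end{equation}
The kernels are real, supported on $[0,\infty)$, and independent of $\beta$. The $N\times N$ kernel $G$ is integrable, and the others are finite measures. This class contains the cascades of [3]. It also contains chains, rings and networks of Ikeda units with any delayed linear feedbacks, provided the linear part is stable.

We ask only for a weak form of synchronization. We say that the network \emph{anticipates by $T$} at gain $\beta$ if there is a constant $C$ with the following two properties, whenever $x$ and $u$ are bounded for $t\le0$ by a sufficiently small $\varepsilon$:

(a) $|y(t)+x(t+T)|\le C\varepsilon$ for all $t\ge0$;

(b) if $x\equiv0$, then $|u(t)|\le C\varepsilon$ for all $t\ge0$.

\noindent
The periodic system (\ref{ikedaslave}), with $u$ the argument of its one sine, has both properties for all $\beta\le\beta_2$.

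\medskip\noindent
\textit{Result B. Let $0<\beta_1<\beta_2$, and let the zero solution of (\ref{ikeda}) be linearly unstable for all $\beta\in[\beta_1,\beta_2]$. There is a constant $C_*$, depending only on $\alpha,\tau,\beta_1,\beta_2$, such that every network (\ref{net}) that anticipates by $T$ at all these gains has $T\le C_*N$.}
\medskip

To prove this, scale the initial data by $\varepsilon\to0$. On bounded time intervals the solutions divided by $\varepsilon$ converge to those of the linearized equations. Hence (a) and (b) hold for the linearized equations, for all bounded data.

Denote Laplace transforms by hats. Put $w=-1/\beta$, $P(s)=e^{-s\tau}/(s+\alpha)$ and
\[
\chi(s,w)=\det\big(w-\hat G(s)\big)=\prod_{l=1}^N\big(w-\lambda_l(s)\big).
\]
A zero of $\chi(\cdot,w)$ with $\mathrm{Re}\,s>0$ would give a growing solution $u\propto e^{st}$ with $x\equiv0$. By (b) there is no such zero.

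The linearized driver has the solution $e^{st}$ when $P(s)=w$. Let $s_\beta$ be a rightmost root of this equation. Then $|s_\beta+\alpha|\le\beta_2$. By instability and continuity of the roots, $\mathrm{Re}\,s_\beta\ge2s_0$ on $[\beta_1,\beta_2]$ for some $s_0>0$. At $s=s_\beta$ the linearized network has a solution with output
\[
y=\big[\hat G_0(P-\hat G)^{-1}\hat B+\hat B_0\big]e^{st}.
\]
By (a) the bracket equals $-e^{sT}$, that is,
\begin{equation}
e^{sT}\chi(s,P(s))=-\hat G_0\,\mathrm{adj}(P-\hat G)\,\hat B-\hat B_0\,\chi(s,P(s)). \label{ident}
\end{equation}
The points $s_\beta$ are distinct and accumulate inside the right half-plane, so (\ref{ident}) holds throughout $\mathrm{Re}\,s>0$. Its right side is bounded there. Also $\hat G(s)\to0$ as $|s|\to\infty$, so $\chi(s,w)$ is bounded away from zero on $\mathrm{Re}\,s\ge s_0$. Therefore
\[
\Phi(s)=e^{sT}\chi(s,P(s))/\chi(s,w)
\]
is bounded and holomorphic on $\mathrm{Re}\,s\ge s_0$, and $\ln|\Phi(s_\beta)|=T\,\mathrm{Re}\,s_\beta\ge2s_0T$.

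The value $\ln|\Phi(s_\beta)|$ is at most the Poisson average of $\ln|\Phi|$ over the line $\mathrm{Re}\,s=s_0$. On this line $|P-w|\le c=1/\alpha+1/\beta_1$. The points $s_\beta$ lie in a fixed compact subset of $\mathrm{Re}\,s>s_0$, so their Poisson measures are all bounded by $C_1\nu$, with one constant $C_1$ and one probability measure $\nu$. It follows that
\[
s_0T\le C_1\int\sum_{l=1}^N\ln\Big(1+\frac{c}{|w-\lambda_l(s)|}\Big)\,d\nu(s).
\]
Now average over $w$, which fills an interval of length $\ell=1/\beta_1-1/\beta_2$. For any complex $\lambda_l$, the average of the logarithm is at most
\[
\frac2\ell\int_0^{\ell/2}\ln\Big(1+\frac c\xi\Big)\,d\xi\le1+\ln(1+2c/\ell).
\]
This proves Result B, with $C_*=C_1s_0^{-1}[1+\ln(1+2c/\ell)]$. The law $T=N\tau$ of [3] thus has the best possible order among these networks.

Time-dependent coupling also breaks this bound without large gains. Consider the driver in (\ref{old}), with $f$ merely continuous. Take three response systems of the kind used there, each with a linear readout $z_l$:
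\begin{equation}
\frac{dy_l}{dt}=-\alpha y_l-f(u_l),\qquad z_l=q\,u_l+q\,y_{l,\tau}-y_l,\qquad q=e^{-\alpha\tau},\quad l=1,2,3. \label{units}
\end{equation}
The readout is an integral prediction step similar to those of [8,9]. What is new is that two of the units repeatedly overtake each other.

Let $T=p\tau$ with $p$ a positive integer; other values of $T$ follow by delaying the output. Starting at $t=0$, divide time into cycles of $p$ slots, each slot a half-open interval of length $2\tau$. Let $l_1,\dots,l_{p-1}$ alternate between 1 and 2, and let $l_p=3$. In slot $k$ of each cycle, unit $l_k$ receives the input $u_{l_k}=z_{l_{k-1}}$, where $z_{l_0}$ means $x$. Each of the other two units receives its own delayed readout, $u_l=z_{l,\tau}$.

\medskip\noindent
\textit{Result C. For all initial states, the output $y=-z_3$ satisfies $y(t)=-x(t+T)$ exactly for $t\ge2T-\tau$. If $f$ has Lipschitz constant $\beta\ge\alpha$ and the driver signal is received with an error of at most $\sigma$, then for the same times}
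\begin{equation}
|y(t)+x(t+T)|\le\big[q+(1-q)\beta/\alpha\big]^{5T/\tau}\sigma . \label{noise}
\end{equation}

Indeed, variation of constants in (\ref{units}) and (\ref{old}) gives
\begin{align}
z_l(t)&=q\,u_l(t)+\int_{t-\tau}^te^{-\alpha(t-s)}f(u_l(s))\,ds, \label{fir}\\
x(t+\tau)&=q\,x(t)+\int_{t-\tau}^te^{-\alpha(t-s)}f(x(s))\,ds. \notag
\end{align}
Say that a signal has lead $h$ while it equals $x(t+h)$. By these formulas, if $u_l$ has had lead $h$ for a time $\tau$, then $z_l$ has lead $h+\tau$.

Suppose that the input of unit $l_k$ has lead $(k-1)\tau$ throughout slot $k$, as is true for $k=1$. Its readout then has lead $k\tau$ in the second half of that slot. When the unit is switched to its own delayed readout, its input therefore keeps the lead $(k-1)\tau$. By induction over intervals of length $\tau$, its readout keeps the lead $k\tau$ for as long as this self-feedback lasts. In particular it does so throughout slot $k+1$, which completes the induction on $k$. Unit 3 thus acquires the lead $p\tau$ at time $(2p-1)\tau$. In later cycles its input is only switched between two signals of the same lead $(p-1)\tau$, so it never loses that lead.

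For the noise bound, note that one passage through (\ref{fir}) multiplies the largest error by at most $q+(1-q)\beta/\alpha\ge1$. By the preceding paragraph, every chain of dependence of $z_3(t)$ leads back to the driver signal in the first slot of the current or the preceding cycle. It therefore spans a time shorter than $4T$. Such a chain contains $p$ passages that begin with an input from the driver or from another unit. It contains at most $4p$ passages that begin with self-feedback, since each of these takes a time of at least $\tau$. This proves (\ref{noise}).

In conclusion, the anticipation time of exact inverse synchronization is limited neither by the driver's delay nor by the number of response systems. One periodically corrected copy suffices for every $T$, whereas time-invariant networks of Ikeda elements that tolerate a range of gains need a number of copies proportional to $T$. Reversing the sign of the output gives the same statements for ordinary anticipating synchronization. Result A settles a question of principle and is not an efficient design: the period supplied by our proof is doubly exponential in $T$, and the bounds on the gains and on the noise constant are larger still, in keeping with the ill-conditioning of analytic continuation [17]. The three-unit scheme is the natural candidate for an experiment. Its coupling coefficients do not exceed one, its noise amplification is at most exponential in $T$, and only its switching schedule depends on $T$. We leave open whether a single response suffices for non-analytic drivers, and how small its gains can be made.

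\begin{thebibliography}{99}
\bibitem{1} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{64}, 821 (1990).
\bibitem{2} H. U. Voss, Phys. Rev. E \textbf{61}, 5115 (2000).
\bibitem{3} E. M. Shahverdiev, S. Sivaprakasam and K. A. Shore, \textit{Inverse anticipating chaos synchronization}, arXiv preprint (November 2001).
\bibitem{4} D. V. Senthilkumar, J. Kurths and M. Lakshmanan, Chaos \textbf{19}, 023107 (2009).
\bibitem{5} K. Pyragas and T. Pyragien\.e, Phys. Rev. E \textbf{78}, 046217 (2008); T. Pyragien\.e and K. Pyragas, Lith. J. Phys. \textbf{50}, 167 (2010).
\bibitem{6} D. Ortiz del Campo, T. Galla and R. Toral, arXiv:2603.02918 (2026).
\bibitem{7} H. U. Voss, Phys. Rev. Lett. \textbf{87}, 014102 (2001).
\bibitem{8} A. Germani, C. Manes and P. Pepe, IEEE Trans. Autom. Control \textbf{47}, 96 (2002).
\bibitem{9} T. Ahmed-Ali, I. Karafyllis and F. Lamnabhi-Lagarrigue, arXiv:1207.1061 (2012), Theorems 3.1 and 3.4.
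\bibitem{10} X. Yu and W. Lin, arXiv:2603.12439 (2026), Theorems 3.1 and 3.4.
\bibitem{11} I. Karafyllis and M. Krstic, arXiv:1108.4499 (2011).
\bibitem{12} Z.-K. Sun, W. Xu and X.-L. Yang, Chin. Phys. \textbf{16}, 3226 (2007).
\bibitem{13} G. Ambika and R. E. Amritkar, Phys. Rev. E \textbf{79}, 056206 (2009); see also arXiv:1007.0102.
\bibitem{14} T. Insperger, IEEE Trans. Control Syst. Technol. \textbf{14}, 974 (2006).
\bibitem{15} D. E. Miller and D. E. Davison, IEEE Trans. Autom. Control \textbf{50}, 1074 (2005); R. H. Middleton and D. E. Miller, \textit{ibid.} \textbf{52}, 1194 (2007).
\bibitem{16} P. J. Davis, \textit{Interpolation and Approximation} (Dover, New York, 1975).
\bibitem{17} L. Demanet and A. Townsend, Found. Comput. Math. \textbf{19}, 297 (2019); L. N. Trefethen, BIT Numer. Math. \textbf{60}, 901 (2020).
\bibitem{18} R. D. Nussbaum, Michigan Math. J. \textbf{20}, 249 (1973).
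\end{thebibliography}
\end{document}
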